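\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem*{mthe}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Int}{int}

\title{A Short Proof of the Strong Topological Rigidity\\ of Non-Compact Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Das: a proper map between non-compact
orientable surfaces that is an ordinary homotopy equivalence is properly
homotopic to a homeomorphism, unless the surfaces are planes or punctured
planes. We confine all surgery to disjoint, relatively compact shells and deform
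the map to an injective one. The proof does not use the classification of
non-compact surfaces, the space of ends, or the degree of a map between
non-compact surfaces.
\end{abstract}

\section{Introduction}

In this note, a \emph{surface} is a connected, orientable, second countable
Hausdorff $2$-manifold without boundary. Its fundamental group need not be
finitely generated.

By the Dehn--Nielsen--Baer theorem, a homotopy equivalence between closed
surfaces can be deformed to a homeomorphism. For non-compact surfaces this is
false, since their homotopy type records only the rank of a free group. Some
control at infinity is needed. A map is \emph{proper} if compact sets have
compact pre-images, and a \emph{proper homotopy} is a homotopy
$X\times[0,1]\to Y$ that is proper as a map. A \emph{proper homotopy
equivalence} is a proper map having a proper inverse up to proper homotopy. Das
\cite{Das} introduced the following weaker notion, which asks nothing of the
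inverse or of the homotopies.

\begin{defn}
A \emph{pseudo proper homotopy equivalence} is a proper map that is a homotopy
equivalence in the ordinary sense.
\end{defn}

Our purpose is to give a simpler proof of his main theorem.

\begin{mthe}[Das]
If there is a pseudo proper homotopy equivalence $f\colon\Sigma'\to\Sigma$ of
non-compact surfaces, then $\Sigma'\cong\Sigma$. Unless $\Sigma$ is the plane or
the punctured plane, every such $f$ is a proper homotopy equivalence, and its
proper homotopy inverse can be taken to be a homeomorphism.
\end{mthe}

Both exceptions are necessary. As observed in \cite{Das}, the maps
$z\mapsto z^2$ of $\mathbb C$ and $(z,x)\mapsto(z,|x|)$ of
$\mathbb S^1\times\mathbb R$ are not properly homotopic to homeomorphisms.

The proof in \cite{Das} is the only published one that we know. It cuts $\Sigma$
into pairs of pants, punctured disks, and at most one one-holed torus. It
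simplifies the pre-image of the cutting circles in three rounds of surgery, each
involving possibly infinitely many moves and its own proof of properness. It then
shows that $\deg f=\pm1$, by a case analysis on the topology of $\Sigma$, to
ensure that no cutting circle has empty pre-image.

We turn to related work and to the ideas that we borrow. The plan of exhausting
the target and applying a compact rigidity theorem between successive frontiers
is that of Brown and Tucker \cite[Theorem 4.2]{BT}, who used it to deform
$\pi_1$-injective proper maps of end-irreducible $3$-manifolds to coverings. Das
\cite[Theorem 2]{DasKer} adapted their ideas to non-compact $2$-manifolds with
non-empty boundary, assuming that the map already restricts to a covering on each
boundary component. For surfaces without boundary, he deduces the covering
theorem from the theorem above \cite[Theorem 1.1]{DasInj}. He also reports there
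an earlier statement of the covering theorem, resting on an unpublished preprint
in the spirit of \cite{BT}; we have not seen that preprint. A criterion for a
homotopy equivalence to be homotopic to a homeomorphism, with no reference to
properness, is given in \cite{DGN}.

Interleaving two exhaustions is a standard device of proper homotopy theory. The
disk and annulus moves used below come from the classical proof for closed
surfaces (see \cite[Chapter 13]{Hem} or \cite[Section 3]{Bol}), and they are used
in \cite{Das} too. The economy of our proof comes from two observations. First,
for interleaved exhaustions, the annuli as well as the disks are trapped in
disjoint shells, so one finite minimization in each shell does all the surgery.
Second, empty pre-images need not be ruled out, because it is enough to deform
$f$ properly to an \emph{injective} map.

\subsection{Main result}

Apart from an elementary fact about the two exceptional surfaces
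(Lemma~\ref{cyclic}), the theorem above amounts to the following statement, which
is \cite[Theorem 1]{Das}.

\begin{theo}[Strong topological rigidity]\label{main}
Let $\Sigma'$ and $\Sigma$ be non-compact surfaces with
$\Sigma\not\cong\mathbb R^2,\ \mathbb S^1\times\mathbb R$. Then every pseudo
proper homotopy equivalence $f\colon\Sigma'\to\Sigma$ is properly homotopic to a
homeomorphism.
\end{theo}

Both statements are proved in Section~\ref{finish}. Beyond textbook topology, we
quote only Theorems~\ref{epstein} and~\ref{compact}. These are classical, and
\cite{Das} quotes them as well. No result of \cite{Das} is assumed.

\subsection{Outline of the proof of Theorem~\ref{main}}

\subsubsection{Choosing shells}
Exhaust $\Sigma'$ and $\Sigma$ by compact subsurfaces $L_n$ and $K_n$, chosen
alternately, so that $f^{-1}(\partial K_n)$ lies in the shell $V_n$ between $L_n$
and $L_{n+1}$. A disk or annulus with boundary in $V_n$ then lies in $V_n$
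(Lemma~\ref{trap}). This takes the place of the decomposition theory of
\cite[Section 3.1]{Das}.

\subsubsection{Minimizing in each shell}
Deform $f$ on a compact part of $V_n$ so that the pre-image of $\partial K_n$
consists of as few circles as possible. The map can then be made injective on
these circles (Lemma~\ref{surgery}). Different shells do not interact. This
replaces Sections 3.2--3.5 and the appendix of \cite{Das}.

\subsubsection{Filling in the pieces}
The circles cut $\Sigma'$ into compact pieces, and the compact case deforms the
map on each piece to a homeomorphism onto a piece of $\Sigma$. The resulting
proper map is injective, and hence a homeomorphism. Thus the computation of
$\deg f$ and the separate treatment of punctured disks in
\cite[Section 3.6]{Das} are not needed.

\section{Background}

Everything in this section is standard. We include proofs of all but the two
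quoted theorems.

\subsection{Conventions}

Each surface is given a smooth structure, and a \emph{circle} on it is a smoothly
embedded one. A \emph{bordered surface} is a compact, connected, orientable
$2$-manifold with non-empty boundary. Bordered subsurfaces of a surface are
understood to be bounded by circles. Non-compact surfaces and bordered surfaces
are aspherical, and their fundamental groups are free (see
\cite[Chapter I, \S44]{AS} for the latter).

\subsection{Circles on surfaces}

A circle is \emph{trivial} if it bounds an embedded disk, and \emph{primitive}
otherwise.

\begin{theorem}[{\cite[Theorems 1.7 and 4.2, Lemma 2.4]{Eps}}]\label{epstein}
On a surface $S$, the class in $\pi_1(S)$ of a primitive circle is non-trivial
and is not a proper power. Two disjoint, freely homotopic primitive circles
co-bound an annulus in $S$.
\end{theorem}

The next lemma supplies the homotopies used in the surgery.

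\begin{lemma}\label{compress}
Let $C$ be a primitive circle on a non-compact surface $S$, and let
$\varphi\colon(R,\partial R)\to(S,C)$ be a map. Suppose that either
\begin{enumerate}
\item[\textup{(1)}] $R$ is a disk, or
\item[\textup{(2)}] $R$ is an annulus and $\varphi$ maps each boundary circle
homeomorphically onto $C$.
\end{enumerate}
Then $\varphi$ is homotopic rel $\partial R$ to a map into $C$.
\end{lemma}

\begin{proof}
We have $\pi_2(S)=0$, and $\pi_1(C)\to\pi_1(S)$ is injective because free groups
are torsion-free. Hence $\pi_2(S,C)=0$, which gives (1).

For (2), fix $y\in C$ and join its two pre-images in $\partial R$ by a simple arc
$\beta$ across $R$. The elements $b=[\varphi\beta]$ and $c=[C]$ of $\pi_1(S,y)$
satisfy $bcb^{-1}=c^{\pm1}$. So the subgroup $\langle b,c\rangle$ is both
solvable and free, and is therefore cyclic. Since $c$ is non-trivial and not a
proper power, $b\in\langle c\rangle$. Thus, after a homotopy rel $\partial R$, we
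have $\varphi(\beta)\subseteq C$. Now cut $R$ along $\beta$ and apply (1).
\end{proof}

\begin{lemma}\label{inject}
Let $P$ be a bordered subsurface of a non-compact surface $S$. If all its
boundary circles are primitive, then $\pi_1(P)\to\pi_1(S)$ is injective.
\end{lemma}

\begin{proof}
Suppose that a loop in $\Int P$ extends to a map $\varphi\colon\mathbb D^2\to S$.
We may take $\varphi$ to be smooth and transverse to $\partial P$. By
Lemma~\ref{compress}(1), we can redefine $\varphi$ on each maximal disk bounded
by a circle of $\varphi^{-1}(\partial P)$ so that this disk maps into
$\partial P$. The rest of $\mathbb D^2$ is connected, so it already maps into
$\Int P$. Hence the loop is null-homotopic in $P$.
\end{proof}

\subsection{Rigidity in the compact case}

We use the Dehn--Nielsen--Baer theorem for bordered surfaces.

\begin{theorem}[{\cite[Theorem 13.1]{Hem}; see also \cite[Theorem 3.1]{Edm}}]
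\label{compact}
A homotopy equivalence $P\to Q$ of bordered surfaces that restricts to a
homeomorphism $\partial P\to\partial Q$ is homotopic rel $\partial P$ to a
homeomorphism.
\end{theorem}

Only the injectivity half of each hypothesis has to be checked. This follows from
a familiar homology computation, which also appears in \cite[Section 3.6]{Das}.

\begin{corollary}\label{piece}
Let $\varphi\colon(P,\partial P)\to(Q,\partial Q)$ be a $\pi_1$-injective map of
bordered surfaces that is injective on $\partial P$. Then
$\varphi(\partial P)=\partial Q$, and $\varphi$ is homotopic rel $\partial P$ to
a homeomorphism.
\end{corollary}

\begin{proof}
Orient $P$ and $Q$, and write $\varphi_*[P]=d\,[Q]$ in $H_2(Q,\partial Q)$. Then
$\varphi_*[\partial P]=d\,[\partial Q]$ in $H_1(\partial Q)$. On the left, a
circle of $\partial Q$ has coefficient $\pm1$ if it lies in
$\varphi(\partial P)$, and $0$ otherwise. As $\partial P\neq\varnothing$, we get
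$d=\pm1$ and $\varphi(\partial P)=\partial Q$.

Lift $\varphi$ to the covering $\widehat Q\to Q$ corresponding to
$\varphi_*\pi_1(P)$. Since $d\neq0$, we have
$H_2(\widehat Q,\partial\widehat Q)\neq0$. So $\widehat Q$ is compact, and its
number of sheets divides $d$. Thus $\varphi$ is $\pi_1$-bijective, hence a
homotopy equivalence, and Theorem~\ref{compact} applies.
\end{proof}

\subsection{Full subsurfaces}

Let $S$ be a non-compact surface. Call a bordered subsurface $K\subset S$
\emph{full} if no component of $S\setminus K$ has compact closure. Every compact
subset of $S$ lies in the interior of a full subsurface. Indeed, it lies in the
interior of some bordered subsurface, and we may add to this those of its
finitely many complementary components that have compact closure.

\begin{lemma}\label{full}
If a full subsurface $K\subset S$ is not a disk, then all its boundary circles
are primitive.
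\end{lemma}

\begin{proof}
Suppose that a circle of $\partial K$ bounds a disk $D$. Then $D\setminus K$ is a
union of components of $S\setminus K$, so it is empty by fullness. Thus
$D\subseteq K$ and $\partial D\subseteq\partial K$. It follows that $D$ is open
and closed in $K$, so $K=D$.
\end{proof}

This lets us recognize the two exceptional surfaces.

\begin{lemma}\label{cyclic}
If $\pi_1(S)$ is trivial, then $S\cong\mathbb R^2$. If $\pi_1(S)\cong\mathbb Z$,
then $S\cong\mathbb S^1\times\mathbb R$.
\end{lemma}

\begin{proof}
Exhaust $S$ by full subsurfaces $K_n\subset\Int K_{n+1}$, where $K_1$ contains a
loop generating $\pi_1(S)$. By Lemmas~\ref{full} and~\ref{inject}, each map
$\pi_1(K_n)\to\pi_1(S)$ is an isomorphism. So the $K_n$ are all disks or all
annuli, and each includes into the next by a homotopy equivalence. Hence
$K_{n+1}$ is $K_n$ with a collar attached, and
$S\cong K_1\cup\big(\partial K_1\times[0,\infty)\big)$.
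\end{proof}

\section{Ingredients for proving Theorem~\ref{main}}

Throughout this section, $f\colon\Sigma'\to\Sigma$ is as in Theorem~\ref{main}.

\subsection{Interleaved exhaustions and their shells}

By Lemma~\ref{cyclic}, the free group $\pi_1(\Sigma')\cong\pi_1(\Sigma)$ is
non-abelian. Choose a full subsurface $L_1\subset\Sigma'$ containing two based
loops whose classes do not commute in $\pi_1(\Sigma')$. Since $f$ is proper, we
can go on to choose full subsurfaces $K_n\subset\Sigma$ and $L_n\subset\Sigma'$,
in the order $K_1,L_2,K_2,L_3,\dots$, so that $\bigcup K_n=\Sigma$,
$\bigcup L_n=\Sigma'$, and
\begin{equation}\label{interleave}
K_{n-1}\cup f(L_n)\subset\Int K_n,\qquad f^{-1}(K_n)\subset\Int L_{n+1}
\qquad(n\geq1),
\end{equation}
where $K_0=\varnothing$. In particular, $L_n\subset\Int L_{n+1}$. Put
\[
V_n=(\Int L_{n+1})\setminus L_n,\qquad
Y_n=(\Int K_{n+1})\setminus K_{n-1},\qquad
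\Gamma=\bigcup_{n\geq1}\partial K_n .
\]
The \emph{shells} $V_n$ form a locally finite family of disjoint open sets. By
\eqref{interleave},
\begin{equation}\label{shells}
f^{-1}(\partial K_n)\subset V_n,\qquad f(V_n)\subseteq Y_n,\qquad
Y_n\cap\Gamma=\partial K_n .
\end{equation}
No $K_n$ is a disk, because $K_n\supset f(L_1)$ and $f$ is $\pi_1$-injective. So
every circle of $\Gamma$ is primitive, by Lemma~\ref{full}.

The following lemma is what makes the surgery a finite problem.

\begin{lemma}\label{trap}
If $R\subset\Sigma'$ is a disk or an annulus with $\partial R\subset V_n$, then
$R\subset V_n$.
\end{lemma}

\begin{proof}
A connected set that misses $\partial R$ is either contained in $R$ or disjoint
from $R$. The set $L_n$ is not contained in $R$, because $\pi_1(R)$ is abelian.
No component of $\Sigma'\setminus L_{n+1}$ is contained in $R$, because $R$ is
compact and $L_{n+1}$ is full. Hence $R\subseteq L_{n+1}\setminus L_n$, and so
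$\Int R$ also lies in $V_n$.
\end{proof}

\subsection{Surgery inside one shell}

Fix $n$. Call a homotopy of maps $\Sigma'\to\Sigma$ \emph{allowed} if it is
stationary outside a compact subset of $V_n$ and sends $V_n$ into $Y_n$ at all
times.

\begin{lemma}\label{surgery}
There is an allowed homotopy from $f$ to a map $g$ such that
$g^{-1}(\partial K_n)$ is a finite, possibly empty, union of disjoint primitive
circles in $V_n$, and $g$ is injective on this union.
\end{lemma}

\begin{proof}
Write $B=\partial K_n$, and identify an open neighborhood of $B$ in $Y_n$ with
$B\times\mathbb R$, so that $B=B\times0$. Any map $g$ obtained from $f$ by an
allowed homotopy is a homotopy equivalence, and $g^{-1}(B)$ is a compact subset
of $V_n$. On the open set $O=V_n\cap g^{-1}(B\times\mathbb R)$, write $g=(u,v)$,
so that $g^{-1}(B)=v^{-1}(0)$. Any continuous change of the real function $v$ on
a compact subset of $O$ is achieved by an allowed homotopy, linear in the second
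coordinate.

Using a cut-off function and Sard's theorem, replace $v$ near its zero set by a
smooth function having $0$ as a regular value. If the approximation is close
enough, no zeros appear in the transition region, and $g^{-1}(B)$ becomes a
finite union of disjoint circles. Among all continuous maps $g$ obtained from $f$
by an allowed homotopy for which $g^{-1}(B)$ is such a union, \emph{choose one
with the fewest circles}. Every such minimal $g$ has the following property.

\begin{itemize}
\item[$(*)$] \emph{There is no disk or annulus $R\subset V_n$, bounded by circles
of $g^{-1}(B)$, such that $g|R$ is homotopic in $Y_n$, rel $\partial R$, to a map
into $B$.}
\end{itemize}

Suppose otherwise, and perform that homotopy, which is allowed. The pre-image of
$B$ now consists of $R$ and the old circles outside $R$. Add thin outer collars
to $R$ to get a disk or annulus $R^+\subset O$ that misses those circles. The
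function $v$ has a constant sign on each circle of $\partial R^+$. We redefine
$v$ on $R^+$, keeping its boundary values. If only one sign occurs on
$\partial R^+$, we make $v$ nowhere zero on $R^+$. If both signs occur, then $R$
is an annulus, and we make $v|R^+$ vanish exactly on one of the two circles of
$\partial R$. Either way the number of circles has dropped, which proves $(*)$.

We now improve $g$ in three steps. Below, $C$ denotes a circle of $B$, and
Lemma~\ref{compress} is applied in the component of $Y_n$ containing $C$. This
component is a non-compact surface on which $C$ is primitive.

\smallskip
\emph{Every circle $C'$ of $g^{-1}(C)$ is primitive.} A disk bounded by $C'$
would lie in $V_n$ by Lemma~\ref{trap}. By Lemma~\ref{compress}(1), it would then
contradict $(*)$.

\smallskip
\emph{We may assume that $g$ maps every such $C'$ homeomorphically onto $C$.} Let
$d$ be the degree of $g\colon C'\to C$. Since $g$ is $\pi_1$-bijective, $[C']$ is
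a $d$-th power in $\pi_1(\Sigma')$. So $d=\pm1$ by Theorem~\ref{epstein}, and
$u|C'$ is homotopic to a homeomorphism onto $C$. Extend this to a homotopy of $u$
supported in a thin annulus about $C'$, and leave $v$ unchanged. The resulting
homotopy of $g$ is allowed and does not alter $g^{-1}(B)$. Hence $g$ is still
minimal, and $(*)$ still holds.

\smallskip
\emph{The set $g^{-1}(C)$ contains at most one circle.} Suppose that it contains
two, $C_0'$ and $C_1'$. The two loops $(g|C_i')^{-1}\colon C\to\Sigma'$ have the
same composite with the homotopy equivalence $g$, so they are freely homotopic.
By Theorem~\ref{epstein}, $C_0'$ and $C_1'$ co-bound an annulus, which lies in
$V_n$ by Lemma~\ref{trap}. By Lemma~\ref{compress}(2), this contradicts $(*)$.
\end{proof}

\section{Finishing the proofs}\label{finish}

\begin{proof}[Proof of Theorem~\ref{main}]
Perform the homotopies of Lemma~\ref{surgery} in all the shells at once. This
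gives a homotopy $H$ from $f$ to a map $g$. A point outside $L_{m+1}$ either lies
in no shell, and keeps its image outside $K_m$ by \eqref{interleave}, or lies in
some $V_n$ with $n>m$, and has its track in $Y_n\subseteq\Sigma\setminus K_m$.
Hence
\[
H^{-1}(K_m)\subseteq L_{m+1}\times[0,1]\quad\text{for all }m,
\]
so $H$ is proper. By \eqref{shells}, the set $\Gamma'=g^{-1}(\Gamma)$ lies in
$\bigcup V_n$, and $\Gamma'\cap V_n=g^{-1}(\partial K_n)$. Therefore $\Gamma'$ is
a locally finite union of disjoint primitive circles, and $g$ is injective on
$\Gamma'$.

Call the closure of a component of $\Sigma\setminus\Gamma$ or of
$\Sigma'\setminus\Gamma'$ a \emph{piece}. The pieces of $\Sigma$ are the
components $Q$ of the sets $K_n\setminus\Int K_{n-1}$. They are bordered surfaces
with $\partial Q=Q\cap\Gamma$. A piece $P$ of $\Sigma'$ is a connected
$2$-manifold whose boundary is a union of circles of $\Gamma'$, and $g$ maps
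$(P,\partial P)$ into $(Q,\partial Q)$ for some piece $Q$. Since $g$ is proper,
$P$ is compact. Since $\Sigma'$ is connected and non-compact,
$\partial P\neq\varnothing$. By Lemma~\ref{inject} and the $\pi_1$-injectivity of
$g$, the restriction $g\colon P\to Q$ is $\pi_1$-injective. So
Corollary~\ref{piece} gives a homotopy in $Q$, rel $\partial P$, from $g|P$ to a
homeomorphism $P\to Q$. It also gives $g(\partial P)=\partial Q$. As $g$ is
injective on $\Gamma'$, it follows that
\begin{equation}\label{boundary}
\partial P=g^{-1}(\partial Q)=P\cap\Gamma'.
\end{equation}

The pieces of $\Sigma'$ form a locally finite closed cover and meet only along
their boundaries. So these homotopies paste to a homotopy $G$, stationary on
$\Gamma'$, from $g$ to a map $h$. Each track of $G$ stays in one piece of
$\Sigma$, and a piece that meets $K_m$ lies in $K_{m+1}$. Hence
\[
G^{-1}(K_m)\subseteq g^{-1}(K_{m+1})\times[0,1]\quad\text{for all }m,
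\]
so $G$ is proper.

The map $h$ sends $\Gamma'$ injectively into $\Gamma$, and it sends each
component of $\Sigma'\setminus\Gamma'$ homeomorphically onto a component of
$\Sigma\setminus\Gamma$. If two distinct pieces had the same image, they would
have the same boundary by \eqref{boundary}. Their union would then be compact and
open in $\Sigma'$, which is impossible. Thus $h$ is injective. It is open by
invariance of domain, and it is closed because it is proper. Since $\Sigma$ is
connected, $h$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of the theorem stated in the introduction]
If $\Sigma$ is the plane or the punctured plane, then $\Sigma'\cong\Sigma$ by
Lemma~\ref{cyclic}, because $\pi_1(\Sigma')\cong\pi_1(\Sigma)$. Otherwise,
Theorem~\ref{main} gives a proper homotopy from $f$ to a homeomorphism $h$.
Composing it with $h^{-1}$ on either side shows that $h^{-1}$ is a proper
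homotopy inverse of $f$.
\end{proof}

\begin{rem}
The exclusion of the two exceptional surfaces was used only to choose $L_1$. That
choice makes the circles of $\Gamma$ primitive, and it prevents a disk or an
annulus from containing $L_1$. The first property fails for the plane. The second
fails for the punctured plane, where an annulus can contain the fold of
$(z,x)\mapsto(z,|x|)$.
\end{rem}

\end{document}
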